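\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Factorization and Positivity for Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Draisma, Sullivant, and Talaska wrote each subdeterminant of the covariance
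matrix of a linear structural equation model as a quotient of two polynomials
whose coefficients are signed powers of two. That quotient need not be reduced,
and its numerator may factor further. We give the complete factorization of
every subdeterminant, for all graphs with directed, bidirected, and undirected
edges, directed cycles included. The irreducible factors, their multiplicities,
and the exact denominator can be read from the graph in polynomial time. Each
factor has its own cancellation-free expansion with coefficients $\pm 2^c$.
We also determine which factors change sign on the model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Gaussian graphical model is a family of covariance matrices $\Sigma$
parametrized by variables attached to the vertices and edges of a graph. Much
of its statistical content lies in the subdeterminants $\det\Sigma_{A,B}$. For
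instance, the conditional independence $X_i\ind X_j\mid X_C$ holds exactly when
the subdeterminant with $A=\{i\}\cup C$ and $B=\{j\}\cup C$ is zero.
Subdeterminants that vanish identically are constraints on the model. The zeros
of the others are the parameter values at which a distribution satisfies a
constraint that the graph does not predict.

Sullivant, Talaska, and Draisma \cite{STD} characterized the identically
vanishing subdeterminants by trek separation, for a class of graphs with
directed, bidirected, and undirected edges. In \cite{DST} the same authors
expanded the remaining subdeterminants for directed graphs, to which graphs
with bidirected edges reduce by subdivision. Their main result
\cite[Corollary~3.12]{DST} writes $\det\Sigma_{A,B}$ as a quotient of two sums
over trek flows. No terms cancel within either sum, and each coefficient is a
signed power of two.

This leaves open the cancellation of factors. For the graph
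$1\to2\rightleftarrows3$ we have
\[
\sigma_{13}=\frac{\omega_{11}\lambda_{12}\lambda_{23}}{1-\lambda_{23}\lambda_{32}},
\]
whereas the denominator in \cite{DST} is $(1-\lambda_{23}\lambda_{32})^2$. For
acyclic graphs there is no denominator, but the factors of the numerator still
matter. Drton, Henckel, Hollering, and Misra \cite[Section~3]{DHHM} use them to
decompose the set of distributions that satisfy one extra conditional
independence, and they find them by expanding the determinant and factoring the
result.

In this paper we determine the irreducible factorization of
$\det\Sigma_{A,B}$ from the graph. We allow all three kinds of edges and
arbitrary directed cycles, and we make no assumption on $A$ and $B$. For the
graphs of \cite{DST}, and also for undirected and ancestral graphs, the factors
correspond to the connected components of a bipartite graph formed by the trek
flows. In general there is one further source of factors, which we call
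\emph{hinges}. The power-of-two phenomenon holds for each irreducible factor
separately, and indeed for every divisor. We obtain a formula in lowest terms,
and we determine which of its factors have constant sign on the model. One such
factor gives a five-vertex counterexample to the conjecture on gaussoid axioms
in \cite{DHHM}.

The starting point is that the sum over trek flows is a minor of a sparse
symmetric matrix of variables. This reduces the theorem of \cite{DST} to the
classical expansion of a symmetric determinant, as in Harary \cite{Harary}. Our
main task is then to factor the minors of such matrices. When no variable is
repeated, a theorem of Frobenius \cite{Frobenius} says that the determinant of
a fully indecomposable matrix is irreducible, so the factors are given by the
decomposition of Dulmage and Mendelsohn \cite{DM}. For symmetric matrices this
fails, and Theorem~\ref{thm:symmetric} gives the correct statement.

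Several other lines of work are related. Pokidkin \cite{Pokidkin} characterizes
irreducibility of the determinant when the rows vary independently in given
subspaces, and Conca and Welker \cite{CW} study the ideal of all minors of a
fixed size of a sparse symmetric matrix. Path expansions for single covariances
or almost-principal minors appear in \cite{JW,BKKR,BDM} for undirected graphs
and in \cite{AGHT} for graphs with directed cycles. Trek separation has been
extended to nested determinants \cite{DRW} and to higher cumulants \cite{RS}.
We know of no earlier graphical description of the irreducible factors of
$\det\Sigma_{A,B}$, even for directed acyclic graphs.

Section~\ref{sec:models} introduces the models, their trek flows, and the
symmetric matrix. Section~\ref{sec:results} states the results. In
Section~\ref{sec:symmetric} we factor the minors of an arbitrary sparse generic
symmetric matrix, and in Section~\ref{sec:proofs} we apply this to graphical
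models and give examples.

\section{Gaussian Graphical Models}\label{sec:models}

A \emph{mixed graph} $G$ has a finite vertex set $V=U\cup W$, where $U$ and $W$
may overlap. It has directed edges $i\to j$ between arbitrary vertices,
undirected edges $i-j$ within $U$, and bidirected edges $i\bi j$ within $W$.
There are no loops or repeated edges, but two vertices may be joined by edges
of different kinds or directions. We use four matrices, whose unlisted entries
are zero.
\begin{itemize}
\item The $V\times V$ matrix $\Lambda$ has entry $\lambda_{ij}$ for $i\to j$.
\item The symmetric $V\times V$ matrix $\Omega$ has entries $\omega_{ii}$ for
$i\in W$ and $\omega_{ij}$ for $i\bi j$.
\item The symmetric $U\times U$ matrix $K$ has entries $\kappa_{ii}$ for
$i\in U$ and $-\kappa_{ij}$ for $i-j$.
\item The $V\times U$ matrix $E$ has entry $s_i$ in position $(i,i)$ for
$i\in U$.
\end{itemize}
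Put $\Gamma=\diag(t_i:i\in V)-\Lambda$ and
\begin{equation}\label{eq:sigma}
\Sigma=\Gamma^{-T}\bigl(\Omega+EK^{-1}E^T\bigr)\Gamma^{-1}.
\end{equation}
The variables $s_i$ and $t_i$ are auxiliary: they make our polynomials
homogeneous, and in the statistical model they all equal $1$. We write
$g^\circ$ for the result of setting $s=t=1$ in $g$. The \emph{Gaussian
graphical model} of $G$ consists of the matrices $\Sigma^\circ$ as
$(\lambda,\omega,\kappa)$ ranges over the set $\Theta$ of real points where $K$
and $\Omega_{W,W}$ are positive definite and $I-\Lambda$ is invertible.

The models of \cite{DST} are those with $U=\emptyset$. The class
\eqref{eq:sigma} also contains the undirected models, the ancestral graph
models \cite{RiSp}, the chain graph models of \cite{AMP}, and all the mixed
graph models of \cite{STD}.

As in the proofs in \cite{STD,DST}, we turn treks into directed paths by
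unfolding the graph. The \emph{trek network} of $G$ has vertex set
$N=V^\ell\sqcup U^m\sqcup V^r$, made of a left copy of $V$, a middle copy of
$U$, and a right copy of $V$. Its labelled arrows are as follows.
\[
\begin{array}{l|l|l}
\text{in }G&\text{arrows}&\text{label}\\ \hline
i\to j&j^\ell\to i^\ell,\quad i^r\to j^r&\lambda_{ij}\\
i\bi j&i^\ell\to j^r,\quad j^\ell\to i^r&\omega_{ij}\\
i-j&i^m\to j^m,\quad j^m\to i^m&\kappa_{ij}\\
i\in W&i^\ell\to i^r&\omega_{ii}\\
i\in U&i^\ell\to i^m,\quad i^m\to i^r&s_i
\end{array}
\]
The vertices $i^\ell$ and $i^r$ have label $t_i$, and $i^m$ has label
$\kappa_{ii}$. The \emph{mirror map} $v\mapsto\bar v$ exchanges $i^\ell$ with
$i^r$ and fixes $i^m$.

\begin{defn}
Let $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$ be ordered subsets of $V$.
A \emph{trek flow} $\bfT$ from $A$ to $B$ is a vertex-disjoint collection of
$k$ paths from $A^\ell$ to $B^r$ and any number of cycles in the trek network,
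all directed and self-avoiding. Its \emph{monomial} $m_\bfT$ is the product of
the labels of the arrows it uses and of the vertices it does not visit. Its
\emph{sign} is the sign of the bijection $A\to B$ given by the paths,
multiplied by $-1$ for each cycle. The set of trek flows is $\calt(A,B)$, and
\[
F_{A,B}=\sum_{\bfT\in\calt(A,B)}\sgn(\bfT)\,m_\bfT.
\]
\end{defn}

For directed graphs these are the self-avoiding trek flows of \cite{DST}.

A \emph{sparse generic symmetric matrix} is a symmetric matrix whose nonzero
entries on and above the diagonal are, up to sign, distinct variables. The one
attached to $G$ is the $N\times N$ matrix
\begin{equation}\label{eq:M}
M=\begin{pmatrix}-\Omega&-E&\Gamma^T\\-E^T&K&0\\ \Gamma&0&0\end{pmatrix},
\end{equation}
with rows and columns in the order $V^\ell,U^m,V^r$.

The following notions apply to any sparse generic symmetric matrix $M$. For
index sets $R$ and $S$ of equal size, put $f_{R,S}=\det M_{R,S}$. A
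\emph{matching} of $(R,S)$ is a bijection $\pi:R\to S$ with
$M_{u,\pi(u)}\ne0$ for all $u\in R$. We write its term in the Leibniz expansion
of $f_{R,S}$ as $\varepsilon(\pi)m_\pi$, where $\varepsilon(\pi)=\pm1$ and
$m_\pi$ is a monomial. The arrows $u\to\pi(u)$ form vertex-disjoint cycles and
paths on $R\cup S$, and the paths run from $R\setminus S$ to $S\setminus R$.
Let $c(\pi)$ be the number of these cycles that have length at least three.

Put $R_0=N\setminus B^r$ and $S_0=N\setminus A^r$. For a trek flow $\bfT$ and
$u\in R_0$, define $\pi_\bfT(u)=\bar v$ if $\bfT$ uses the arrow $u\to v$, and
$\pi_\bfT(u)=\bar u$ if $\bfT$ does not visit $u$.

\begin{prop}\label{prop:minor}
We have
\begin{equation}\label{eq:ratio}
\det\Sigma_{A,B}=\frac{F_{A,B}}{\det K\,(\det\Gamma)^2}.
\end{equation}
The map $\bfT\mapsto\pi_\bfT$ is a bijection from $\calt(A,B)$ to the matchings
of $(R_0,S_0)$. Under it, $F_{A,B}$ and $f_{R_0,S_0}$ agree term by term, up to
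one overall sign.
\end{prop}

Equation \eqref{eq:ratio} is the formula of Lalonde and Talaska
\cite{Lalonde,Talaska} for the trek network. We include a derivation because it
also gives the second assertion.

\begin{proof}
Applying the mirror map to the columns of $M$ gives
\[
L=\begin{pmatrix}\Gamma^T&-E&-\Omega\\0&K&-E^T\\0&0&\Gamma\end{pmatrix}.
\]
The diagonal of $L$ holds the vertex labels of the trek network, and its other
nonzero entries are the negatives of the arrow labels. We have
$\det L=\det K(\det\Gamma)^2$, and $\Sigma$ is the $V^\ell\times V^r$ submatrix
of $L^{-1}$.

Form $L'$ from $L$ by replacing row $b_i^r$ with the unit vector at $a_i^\ell$,
for each $i$. Then $L'L^{-1}$ agrees with the identity outside the rows $B^r$,
and its $B^r\times B^r$ submatrix is $\Sigma_{A,B}$. Hence
$\det L'=\det L\cdot\det\Sigma_{A,B}$.

A permutation contributes to $\det L'$ when it sends each $b_i^r$ to
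$a_i^\ell$, and every other vertex is either fixed or moved along an arrow.
Deleting the steps $b_i^r\mapsto a_i^\ell$ identifies these permutations with
the trek flows. A cycle of length $n\ge2$ with $j$ deleted steps contributes
the sign $(-1)^{n-1}(-1)^{n-j}=(-1)^{j-1}$. If $j=0$ it is a cycle of the flow,
and otherwise it corresponds to a $j$-cycle of the permutation given by the
paths. So the term of $\bfT$ is $\sgn(\bfT)m_\bfT$, which proves
\eqref{eq:ratio}. Expanding $\det L'$ along its unit rows and mirroring the
columns gives the rest.
\end{proof}

\begin{prop}\label{prop:positivity}
For a sparse generic symmetric matrix, exactly $2^{c(\pi)}$ matchings of
$(R,S)$ have the same monomial as a given matching $\pi$, and all of them have
the same sign. Thus
\begin{equation}\label{eq:expansion}
f_{R,S}=\sum_{[\pi]}\varepsilon(\pi)\,2^{c(\pi)}m_\pi,
\end{equation}
where the sum has one term for each class of matchings with a common monomial.
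In particular, for every mixed graph,
\[
F_{A,B}=\sum_{[\bfT]}\sgn(\bfT)\,2^{c(\pi_\bfT)}m_\bfT.
\]
\end{prop}

\begin{proof}
The monomial $m_\pi$ records the undirected multigraph underlying the arrows
$u\to\pi(u)$. To recover a matching from it, we orient each path and each
cycle. A path must start in $R\setminus S$, and a cycle of length one or two
gives only one map. A longer cycle has two orientations. They are mutually
inverse permutations of its vertices, so they have the same sign.
\end{proof}

For directed graphs, the cycles counted by $c(\pi_\bfT)$ correspond to the
up-down cycles of \cite{DST}, and we recover
\cite[Theorems~3.9 and~3.11]{DST}.

It remains to see that the auxiliary variables do no harm. Call $u$ and $v$ the
\emph{ends} of the variable in position $(u,v)$ of $M$. For each index $w$,
grade the polynomial ring by letting $\deg_w$ of a variable be the number of
its two ends that equal $w$. \emph{Homogeneous} will mean homogeneous for all
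these gradings. The minor $f_{R,S}$ is homogeneous. It has degree $2$ on
$R\cap S$, degree $1$ on the rest of $R\cup S$, and degree $0$ elsewhere. If it
is nonzero, its divisors are homogeneous too.

\begin{prop}\label{prop:specialize}
Setting $s=t=1$ in a homogeneous polynomial does not merge any monomials. If
$g$ is homogeneous, irreducible over $\cc$, and not proportional to any $s_i$
or $t_i$, then $g^\circ$ is irreducible over $\cc$. Two such polynomials are
proportional if and only if they become proportional at $s=t=1$.
\end{prop}

\begin{proof}
Put $\lambda'_{ij}=\lambda_{ij}/t_i$ and $\kappa'_{ij}=\kappa_{ij}/(s_is_j)$.
Homogeneity at the vertices of $U^m$ and $V^r$ gives
\begin{equation}\label{eq:rescale}
g=(\text{a monomial in }s,t)\cdot g^\circ(\lambda',\omega,\kappa').
\end{equation}
The assertions follow because this is an invertible monomial change of
variables in $\cc[\lambda,\omega,\kappa,s^{\pm1},t^{\pm1}]$, and because
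inverting $s$ and $t$ keeps all other primes prime and distinct.
\end{proof}

\section{Results}\label{sec:results}

Fix a mixed graph $G$ and ordered sets $A,B\subseteq V$ of the same size. We
assume that $\calt(A,B)\ne\emptyset$, which by Section~\ref{sec:models} is
equivalent to $\det\Sigma_{A,B}^\circ\ne0$. Irreducibility always refers to the
complex numbers. We begin with a class of graphs where the answer is simpler,
and then state the general results.

\subsection{Structural equation models and ancestral graphs}

\begin{defn}
Suppose that $(R,S)$ has a matching. Form the bipartite graph on $R\sqcup S$
whose edges are the pairs $(u,\pi(u))$, for all matchings $\pi$. Its connected
components, regarded as pairs of subsets of $R$ and $S$, are the \emph{blocks}
of $(R,S)$. A pair is \emph{indecomposable} if it has a matching and exactly
one block.
\end{defn}

This is the Dulmage--Mendelsohn decomposition. A matching of $(R,S)$ is an
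independent choice of a matching in each block. Hence the blocks are
indecomposable, and $f_{R,S}$ is the product of their determinants, up to sign.
A block of $(R_0,S_0)$ is \emph{trivial} if it consists of a single entry
$-s_i$ or $t_i$.

\begin{thm}[Factorization into blocks]\label{thm:blocks}
Suppose that every directed edge of $G$ has its head in $W$. Then
\[
F_{A,B}^\circ=\pm\prod_{(R,S)}f_{R,S}^\circ,
\]
where $(R,S)$ runs over the nontrivial blocks of $(R_0,S_0)$, and every factor
on the right is irreducible.
\end{thm}

The hypothesis holds for all graphs considered in \cite{DST}, for undirected
graphs, and for ancestral graphs. In these cases \eqref{eq:expansion} is a
cancellation-free expansion of each irreducible factor.

\subsection{General mixed graphs}

A block is respected by every matching. The remaining factors come from pairs
that every matching respects up to transposition.

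\begin{defn}
Let $(R,S)$ be indecomposable. A \emph{hinge} of $(R,S)$ is an unordered pair
$\{P,Q\}$ of disjoint subsets of $R\cap S$ such that $(P,Q)$ is indecomposable
and every matching $\pi$ of $(R,S)$ satisfies
\[
\pi(P)=Q\quad\text{or}\quad\pi(Q)=P.
\]
Its determinant is $f_{P,Q}=f_{Q,P}$. The \emph{core} of $(R,S)$ is
\[
g_{R,S}=f_{R,S}\Big/\prod_{\text{hinges }\{P,Q\}}f_{P,Q}.
\]
\end{defn}

Example~\ref{ex:hinge} shows that hinges are needed for general mixed graphs.

\begin{thm}[Factorization for general mixed graphs]\label{thm:factor}
For every mixed graph,
\begin{equation}\label{eq:factor}
F_{A,B}=\pm\prod_{\substack{\text{blocks }(R,S)\\ \text{of }(R_0,S_0)}}
\Biggl(g_{R,S}\prod_{\substack{\text{hinges }\{P,Q\}\\ \text{of }(R,S)}}
f_{P,Q}\Biggr),
\end{equation}
and the following hold.
\begin{enumerate}
\item Each $g_{R,S}$ and each $f_{P,Q}$ is an irreducible polynomial with
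integer coefficients.
\item Two of these factors are proportional only if they are the determinants
of two blocks of the form $(P,Q)$ and $(Q,P)$ with $P\cap Q=\emptyset$.
\item A factor proportional to some $s_i$ or $t_i$ is the determinant of a
$1\times1$ block or hinge, and becomes $\pm1$ at $s=t=1$. For the other
factors, \textup{(1)} and \textup{(2)} remain true at $s=t=1$.
\item The blocks and hinges can be listed in time polynomial in $|V|$.
\end{enumerate}
\end{thm}

Formula \eqref{eq:expansion} expands all of these factors except the cores of
blocks that have hinges. The next theorem covers those as well. We write
$[\mu]g$ for the coefficient of a monomial $\mu$ in $g$, and we fix a
lexicographic order on monomials.

\begin{thm}[Power-of-two phenomenon for factors]\label{thm:two}
If $F_{A,B}=gh$ with $g$ and $h$ integer polynomials, then every nonzero
coefficient of $g$ and of $g^\circ$ has the form $\pm2^c$.

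The coefficients of the core of a block $(R,S)$ with hinge determinants
$h_1,\dots,h_n$ are as follows. If $\mu$ is divisible by the square of a
variable of some $h_i$, then $[\mu]g_{R,S}=0$. Otherwise, let $\nu_i$ be the
lexicographically largest of the monomials of $h_i$ that share the most
variables with $\mu$, and let $\varepsilon_i=\pm1$ be its coefficient. Then
\[
[\mu]g_{R,S}=\varepsilon_1\cdots\varepsilon_n\,\varepsilon(\pi)\,2^{c(\pi)}
\]
if $\mu\nu_1\cdots\nu_n=m_\pi$ for a matching $\pi$ of $(R,S)$, and
$[\mu]g_{R,S}=0$ if there is no such matching.
\end{thm}

We turn to the denominator. Let $\calc$ be the set of strongly connected
components of the directed part of $G$ that have at least two vertices. For
$C\in\calc$ put $\delta_C=\det\Gamma_{C,C}$, and let $d(C)\in\{0,1,2\}$ be the
largest number of sets among $C^\ell$ and $C^r$ that are met by the paths of a
single flow in $\calt(A,B)$. Let $\cald$ be the set of connected components of
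the undirected graph on $U$, including isolated vertices. For $D\in\cald$ put
$\kappa_D=\det K_{D,D}$. Let $e(D)=1$ if a path of some flow in $\calt(A,B)$
meets $D^m$, and $e(D)=0$ otherwise.

\begin{cor}[Cancellation-free formula in lowest terms]\label{cor:lowest}
Let $g_1,\dots,g_p$ be the factors in \eqref{eq:factor} that are not
proportional to any $s_i$, $t_i$, $\delta_C$, or $\kappa_D$. Then
\[
\det\Sigma^\circ_{A,B}=\pm\frac{g_1^\circ\cdots g_p^\circ}
{\prod_{C\in\calc}(\delta_C^\circ)^{d(C)}\prod_{D\in\cald}\kappa_D^{e(D)}}.
\]
All the polynomials $g_i^\circ$, $\delta_C^\circ$, and $\kappa_D$ are
irreducible, and the fraction is in lowest terms. In the numerator, in the
denominator, and in each factor, every nonzero coefficient has the form
$\pm2^c$.
\end{cor}

\subsection{Signs on the model}

The factorization also describes the real zeros. Call a block $(R,S)$
\emph{principal} if $R=S$.

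\begin{thm}[Positivity of factors]\label{thm:signs}
Principal blocks of $(R_0,S_0)$ have no hinges. Let $g$ be one of
$g_1,\dots,g_p$.
\begin{enumerate}
\item Suppose that $g=f_{R,R}$ for a principal block, and write
$R=R_1^\ell\cup R_2^m\cup R_3^r$. Then $(-1)^{|R_1|}g^\circ\ge0$ on $\Theta$.
Equality holds exactly where the rows of $(I-\Lambda)_{R_3,R_1}$ are linearly
dependent or its columns indexed by $R_1\setminus(W\cup R_2)$ are linearly
dependent. This set has codimension at least two.
\item In every other case $g^\circ$ takes both signs on $\Theta$. Its zeros in
$\Theta$ form a set of codimension one, which is Zariski dense in the complex
hypersurface $g^\circ=0$.
\end{enumerate}
\end{thm}

Thus the vanishing of $\det\Sigma^\circ_{A,B}$ forces the vanishing of a second
subdeterminant, outside a set of codimension at least two in $\Theta$, if and
only if every factor of type (2) divides the numerator of the second.

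\section{Minors of sparse symmetric matrices}\label{sec:symmetric}

In this section $M$ is any sparse generic symmetric matrix, with index set $N$.
Changing the signs of some variables, we may assume that its nonzero entries
are variables $x_{uv}=x_{vu}$. Let $H$ be the graph on $N$ with an edge $uv$
for each variable, so that diagonal variables give loops.

\begin{thm}\label{thm:symmetric}
Let $(R,S)$ be a pair that has a matching.
\begin{enumerate}
\item If $h$ is irreducible and $h^2$ divides $f_{R,S}$, then $(R,S)$ has two
blocks $(P,Q)$ and $(Q,P)$, with $P\cap Q=\emptyset$, whose determinants are
proportional to $h$.
\item If $(R,S)$ is indecomposable, then its hinge determinants are irreducible
and pairwise non-proportional, and its core is an integer polynomial that is
irreducible or constant.
\end{enumerate}
\end{thm}

For example, if $H$ is a triangle without loops, then $(N,N)$ is
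indecomposable and $\det M=2x_{12}x_{13}x_{23}$. There are three hinges, and
the core is $2$.

We start with three elementary lemmas. For $Y\subseteq S$, let $R(Y)$ be the
set of $u\in R$ such that $M_{uv}\ne0$ for some $v\in Y$.

\begin{lemma}\label{lem:hall}
Let $(R,S)$ be indecomposable. Then $|R(Y)|>|Y|$ for every nonempty proper
subset $Y$ of $S$. No vertex of a hinge of $(R,S)$ carries a loop.
\end{lemma}

\begin{proof}
If $|R(Y)|\le|Y|$, then every matching maps $R(Y)$ onto $Y$, so there is more
than one block. This proves the inequality. By Hall's theorem, a matching
therefore exists after deleting any one row and any one column. So every
nonzero entry of $M_{R,S}$ is used by some matching. If a vertex of a hinge
$\{P,Q\}$ had a loop, some matching would fix that vertex. Such a matching
satisfies neither $\pi(P)=Q$ nor $\pi(Q)=P$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $h$ be a nonconstant divisor of $f=f_{R,S}\ne0$, and let $X$ be the set of
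vertices at which $h$ has positive degree. Suppose that $\deg_uh=\deg_uf$ for
all $u\in X$. Then every matching maps $R\cap X$ onto $S\cap X$, and $h$ is
proportional to $f_{R\cap X,S\cap X}$.
\end{lemma}

\begin{proof}
The variables of $h$ have both ends in $X$, and those of $f/h$ have no end in
$X$. By Proposition~\ref{prop:positivity}, every variable used by a matching
occurs in $f$. So no matching joins $X$ to its complement, and
$f=\pm f_{R\cap X,S\cap X}f_{R\setminus X,S\setminus X}$. This factorization
and $f=h\cdot(f/h)$ separate the variables in the same way, so they agree up to
scalars.
\end{proof}

Suppose that $(P,Q)$ is indecomposable and $P\cap Q=\emptyset$. Then $f_{P,Q}$
has degree at most one at each vertex, so Lemma~\ref{lem:split} applies to
every nonconstant divisor and shows that $f_{P,Q}$ is irreducible. This is the
theorem of Frobenius. The monomials of $f_{P,Q}$ are squarefree and have
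coefficients $\pm1$. Moreover, $f_{P,Q}$ determines $\{P,Q\}$, which is the
bipartition of the connected graph formed by its variables.

\begin{lemma}\label{lem:divides}
Let $P,Q\subseteq N$ be disjoint sets of the same size. If each matching of
$(R,S)$ maps $P$ onto $Q$ or $Q$ onto $P$, then $f_{P,Q}$ divides $f_{R,S}$.
\end{lemma}

\begin{proof}
The terms of the matchings that map $P$ onto $Q$, if there are any, sum to
$\pm f_{P,Q}f_{R\setminus P,S\setminus Q}$. In the same way, the terms of the
matchings that map $Q$ onto $P$ sum to a multiple of $f_{Q,P}=f_{P,Q}$, and so
do the terms of those with both properties. Apply inclusion--exclusion.
\end{proof}

To find all the factors, we stratify the hypersurface $f_{R,S}=0$ by the
support of a kernel vector. Let $\bbS$ be the vector space of complex matrices
obtained by specializing $M$. For nonempty $Y\subseteq S$, let $Z_Y$ be the set
of $z\in\bbS$ for which the kernel of $z_{R,Y}$ is spanned by one vector with
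no zero coordinate. A singular matrix has a minimal dependent set of columns,
so
\begin{equation}\label{eq:strata}
\{z\in\bbS:f_{R,S}(z)=0\}=\bigcup_{\emptyset\ne Y\subseteq S}Z_Y.
\end{equation}
Call a connected component of the induced graph $H[Y]$ \emph{special} if it is
contained in $R$, has at least one edge, and is bipartite (in particular,
loopless). Let $b(Y)$ be the number of special components.

\begin{lemma}\label{lem:codim}
If $Z_Y$ is nonempty, then its closure is irreducible, of codimension
$|R(Y)|-|Y|-b(Y)+1$ in $\bbS$.
\end{lemma}

\begin{proof}
Let $\mathcal L\subseteq\bbS$ be the linear space on which the forms
$\sum_{v\in Y}M_{uv}$, for $u\in R(Y)$, vanish. Consider a linear relation
among these forms, with coefficients $\alpha_u$, and put $\alpha_u=0$ for
$u\notin R(Y)$. Comparing the coefficients of each variable, we find that being
a relation amounts to the following conditions:
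\begin{itemize}
\item $\alpha_u=0$ for $u\in R(Y)\setminus Y$;
\item $\alpha_u+\alpha_v=0$ for each edge or loop $uv$ of $H[Y]$.
\end{itemize}
Thus $\alpha$ is supported on $Y$ and alternates in sign along the edges of
$H[Y]$. It vanishes on each component that is not bipartite or is not contained
in $R(Y)$. The other components are exactly the special ones, and each of them
gives one relation. Hence $\mathcal L$ has codimension $|R(Y)|-b(Y)$.

Now let
\[
\widetilde Z=\{(z,y)\in\bbS\times(\cc^*)^Y:z_{R,Y}\,y=0\}.
\]
Multiplying row $v$ and column $v$ of $z$ by $y_v$, for each $v\in Y$, gives an
isomorphism $\widetilde Z\cong\mathcal L\times(\cc^*)^Y$. The pairs with
$z\in Z_Y$ are those where $z_{R,Y}$ has rank at least $|Y|-1$. They form a
nonempty open subset of the irreducible variety $\widetilde Z$, and this subset
maps onto $Z_Y$ with one-dimensional fibers. So the closure of $Z_Y$ is
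irreducible of dimension $\dim\mathcal L+|Y|-1$.
\end{proof}

The term $b(Y)$ is the effect of symmetry. A special component imposes a left
and a right kernel vector on the same submatrix, and the next lemma measures
the cost of this.

\begin{lemma}\label{lem:twokernels}
Suppose that $H[P\cup Q]$ is a connected bipartite graph with parts $P$ and $Q$
and with $n\ge1$ edges. Let $Z'\subseteq\cc^n$ be the set of specializations
$z$ of $M_{P,Q}$ such that $\xi^Tz=0$ and $z\eta=0$ for some
$\xi\in(\cc^*)^P$ and $\eta\in(\cc^*)^Q$. Then $\dim Z'\le n-1$. If equality
holds, then $|P|=|Q|$ and $(P,Q)$ is indecomposable.
\end{lemma}

\begin{proof}
Rescaling rows and columns identifies the variety of triples $(z,\xi,\eta)$
with the product of $(\cc^*)^{P\cup Q}$ and the space of specializations whose
row and column sums are all zero. Since the graph is connected and bipartite,
that space has dimension $n-|P|-|Q|+1$. So the triples form an irreducible
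variety of dimension $n+1$. Its fiber over $z\in Z'$ has dimension
$\dim\ker z+\dim\ker z^T\ge2$, which gives $\dim Z'\le n-1$.

If equality holds, then both kernels are lines for some $z\in Z'$. This $z$ is
square of corank one, and its adjugate is a nonzero multiple of $\eta\xi^T$.
All its cofactors are therefore nonzero, so every edge of $H[P\cup Q]$ extends
to a matching of $(P,Q)$. As the graph is connected, $(P,Q)$ is indecomposable.
\end{proof}

\begin{prop}\label{prop:components}
Let $(R,S)$ be indecomposable, and let $h$ be an irreducible factor of
$f_{R,S}$. Then $h$ is proportional to a hinge determinant, or the hypersurface
$h=0$ is the closure of $Z_S$.
\end{prop}

\begin{proof}
By \eqref{eq:strata}, the irreducible hypersurface $h=0$ lies in the closure of
some $Z_Y$. This closure is irreducible and is not all of $\bbS$, so the two
coincide. Lemma~\ref{lem:codim} gives
\[
|R(Y)|=|Y|+b(Y).
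\]
If $b(Y)=0$, then $Y=S$ by Lemma~\ref{lem:hall}.

Suppose that $b(Y)\ge1$, and let $P$ and $Q$ be the parts of a special
component. Let $z\in Z_Y$ have kernel vector $y$. The rows $P\cup Q$ belong to
$R$. Within the columns $Y$, the rows $P$ are supported on $Q$, and the rows
$Q$ are supported on $P$. Hence
\[
z_{P,Q}\,y_Q=0\qquad\text{and}\qquad y_P^T\,z_{P,Q}=0.
\]
So $z_{P,Q}$ lies in the set $Z'$ of Lemma~\ref{lem:twokernels}. Each special
component thus imposes a condition of codimension at least one, and different
components involve disjoint sets of variables. Since $Z_Y$ has codimension one,
we get $b(Y)=1$, and equality holds in Lemma~\ref{lem:twokernels}. Therefore
$(P,Q)$ is indecomposable. The irreducible polynomial $f_{P,Q}$ vanishes on
$Z_Y$, so it is proportional to $h$.

It remains to check that $\{P,Q\}$ is a hinge. Let $\pi$ be a matching of
$(R,S)$. We have $\pi^{-1}(Y)\subseteq R(Y)$ and $|R(Y)|=|Y|+1$, so exactly one
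element of $R(Y)$ is mapped outside $Y$. Since $P$ and $Q$ are disjoint subsets
of $R(Y)$, one of them is mapped into $Y$. If it is $P$, then $\pi(P)=Q$, and
if it is $Q$, then $\pi(Q)=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
(1) The degree of $f_{R,S}$ at each vertex is at most two. So $h$ has degree
one on some set $X\subseteq R\cap S$ and degree zero elsewhere. By
Lemma~\ref{lem:split} applied to $h^2$, every matching preserves $X$, and
$f_{X,X}$ is proportional to $h^2$. In particular, the blocks of $(X,X)$ are
blocks of $(R,S)$.

Suppose that $(X,X)$ is indecomposable, and apply
Proposition~\ref{prop:components} to this pair. If $h$ is proportional to the
determinant of a hinge $\{P,Q\}$, then every variable of $f_{X,X}$ joins $P$ to
$Q$. Every matching then maps $P$ onto $Q$, contrary to indecomposability.
Otherwise there is a point $z$ at which the kernel of the symmetric matrix
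$z_{X,X}$ is spanned by a vector $y$ with no zero coordinate. The adjugate of
$z_{X,X}$ is a nonzero multiple of $yy^T$. Hence the derivative of $f_{X,X}$
with respect to any of its variables $x_{uv}$ is a nonzero multiple of $y_uy_v$
at $z$. This is impossible, since the derivatives of $h^2$ vanish at every zero
of $h$.

So $(X,X)$ has at least two blocks. The product of their determinants is
proportional to $h^2$, so there are exactly two, and both determinants are
proportional to $h$. Let $(P,Q)$ be one of them. Since $h$ has degree one at
every vertex of $X$, we have $X=P\sqcup Q$. The other block is
$(X\setminus P,X\setminus Q)=(Q,P)$.

(2) The hinge determinants are irreducible and pairwise non-proportional by the
remarks after Lemma~\ref{lem:split}. They divide $f_{R,S}$ by
Lemma~\ref{lem:divides}, and their nonzero coefficients are $\pm1$. By Gauss's
lemma the core is an integer polynomial. By (1), $f_{R,S}$ is squarefree, so
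the core is squarefree and is divisible by no hinge determinant. By
Proposition~\ref{prop:components}, each irreducible factor of the core defines
the closure of $Z_S$. There is therefore at most one such factor.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We return to the matrix \eqref{eq:M}. Its diagonal entries at $W^\ell\cup U^m$
are nonzero, so by Lemma~\ref{lem:hall} every hinge lies in
$(V\setminus W)^\ell\cup V^r$. Reading off the entries of $M$ on this set, we
find that
\begin{equation}\label{eq:hingevars}
\text{each variable of a hinge determinant is $t_j$ or $\lambda_{ij}$, with
$j\notin W$.}
\end{equation}
We derive the corollary first, and then prove the theorems.

\begin{proof}[Proof of Corollary~\ref{cor:lowest} from
Theorems~\ref{thm:factor} and~\ref{thm:two}]
Up to a monomial in $t$, the denominator in \eqref{eq:ratio} is
$\prod_C\delta_C^2\prod_D\kappa_D$.

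The pair $(C^\ell,C^r)$ is indecomposable, because the identity is a matching
and every directed edge within $C$ lies on a directed cycle. Its two sets are
disjoint, so its determinant $\delta_C$ is irreducible. The pair $(D^m,D^m)$ is
indecomposable, because the identity and the transpositions along edges are
matchings. It has no hinges, since all its vertices have loops, so $\kappa_D$
is irreducible by Theorem~\ref{thm:symmetric}.

We show that $\delta_C$ has multiplicity $2-d(C)$ in $F_{A,B}$ and that
$\kappa_D$ has multiplicity $1-e(D)$. The degrees at the vertices bound these
multiplicities by $2$ and $1$, respectively. Each of $C^\ell$, $C^r$, and $D^m$
is a strongly connected component $X$ of the trek network, so a cycle that
meets $X$ lies in $X$. A path of a flow that meets $X$ must leave $X$ or end in
it. Hence the paths of $\bfT$ avoid $X$ if and only if $\pi_\bfT$ is defined on
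$X$ and maps it onto $\bar X$.

If $e(D)=0$, then $(D^m,D^m)$ is a block, and $\kappa_D$ is one of the factors
in \eqref{eq:factor}. Conversely, if $\kappa_D$ divides $F_{A,B}$, then every
matching preserves $D^m$ by Lemma~\ref{lem:split}, so $e(D)=0$.

Next, $d(C)=0$ if and only if $(C^\ell,C^r)$ and $(C^r,C^\ell)$ are both
blocks. By Theorem~\ref{thm:symmetric}(1), this holds if and only if
$\delta_C^2$ divides $F_{A,B}$. If $d(C)\le1$, then $\delta_C$ divides
$F_{A,B}$ by Lemma~\ref{lem:divides}.

Conversely, suppose that a factor in \eqref{eq:factor} is proportional to
$\delta_C$. If it is a hinge determinant, the hinge is $\{C^\ell,C^r\}$, and so
$d(C)\le1$. Suppose that it is the core of a block $(R,S)$. By
\eqref{eq:hingevars}, every variable of $f_{R,S}$ then joins $V^\ell$ to $V^r$.
Since the block is connected, one of $R$ and $S$ lies in $V^\ell$ and the other
in $V^r$. Thus the block has no hinges, and $\{R,S\}=\{C^\ell,C^r\}$. Again
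$d(C)\le1$. In both cases the factor is $\pm\delta_C$.

This determines the multiplicities. Cancel these factors in \eqref{eq:ratio}
and set $s=t=1$. By Theorem~\ref{thm:factor}(3) and
Proposition~\ref{prop:specialize}, we obtain the stated formula, with
irreducible factors and in lowest terms. Before specialization, the numerator
divides $F_{A,B}$ and the denominator divides
$F_{\emptyset,\emptyset}=\det K(\det\Gamma)^2$, in both cases over the
integers. Theorem~\ref{thm:two} gives the claim about coefficients.
\end{proof}

Theorem~\ref{thm:symmetric} allows constant cores. To exclude them we use
positive definiteness. Let $\widetilde\Theta$ be the open convex set of real
points $(\lambda,\omega,\kappa,s,t)$ at which $K$ and $\Omega_{W,W}$ are
positive definite.

\begin{lemma}\label{lem:change}
Let $g$ be an irreducible homogeneous polynomial with real coefficients that
has degree one at some vertex. Let $h$ be a polynomial not divisible by $g$.
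Then there is a point of $\widetilde\Theta$ where $g=0$, $\nabla g\ne0$, and
$h\ne0$.
\end{lemma}

\begin{proof}
Negating the row and the column of $M$ at that vertex preserves
$\widetilde\Theta$ and negates $g$. So $\widetilde\Theta$ contains a segment at
whose ends $g$ has opposite signs. Every small translate of this segment
contains a zero of $g$. The zeros of $g$ in $\widetilde\Theta$ therefore form a
semialgebraic set of codimension one, which is Zariski dense in the irreducible
hypersurface $g=0$. The conditions $\nabla g\ne0$ and $h\ne0$ define a nonempty
Zariski open subset of that hypersurface.
\end{proof}

\begin{lemma}\label{lem:principal}
For every $R\subseteq N$ we have $(-1)^{|R\cap V^\ell|}f_{R,R}\ge0$ on
$\widetilde\Theta$. If $(R,R)$ is indecomposable, it has no hinges.
\end{lemma}

\begin{proof}
At a point of $\widetilde\Theta$, splitting $R$ into $R\cap V^\ell$ and the
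rest gives
\[
M_{R,R}=\begin{pmatrix}-M_1&J\\J^T&M_2\end{pmatrix}
\]
with $M_1$ and $M_2$ positive semidefinite. When both are definite, the
determinant is $\det(-M_1)\det(M_2+J^TM_1^{-1}J)$, which has the stated sign.
The semidefinite case follows by continuity.

Suppose that $(R,R)$ is indecomposable and has a hinge $\{P,Q\}$. By
Theorem~\ref{thm:symmetric}, $f_{R,R}=f_{P,Q}h$ with $h$ not divisible by
$f_{P,Q}$. Lemma~\ref{lem:change} gives a point of $\widetilde\Theta$ where
$f_{R,R}$ vanishes and its gradient does not. Then $f_{R,R}$ changes sign, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Equation \eqref{eq:factor} follows from Proposition~\ref{prop:minor} and the
definitions. Let $(R,S)$ be a block. If $R=S$, its core is $f_{R,R}$ by
Lemma~\ref{lem:principal}. If $R\ne S$, its core has degree one at each vertex
of $R\setminus S$, since hinges lie in $R\cap S$. So no core is constant, and
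Theorem~\ref{thm:symmetric} gives (1) and (2).

For (3), a hinge determinant of total degree one is clearly $1\times1$. Suppose
that the core of $(R,S)$ is proportional to $s_i$ or $t_i$. Then $R\ne S$,
because $f_{R,R}$ has even degree at every vertex. Take $u\in R\setminus S$. It
lies in no hinge, so the variable in the core is the only variable of $f_{R,S}$
with an end at $u$. All matchings therefore agree at $u$, and the block is
$1\times1$. The rest of (3) is Proposition~\ref{prop:specialize}.

For (4), one bipartite matching computation decides whether a given set of
entries extends to a matching. This finds the blocks of any pair in polynomial
time. Let $\{P,Q\}$ be a hinge of a block $(R,S)$. Since $(R,S)$ is
indecomposable and $P\ne R$, some matching sends a vertex $u\in P$ to a vertex
$v\notin Q$. Every matching that does so maps $Q$ onto $P$. Hence $(Q,P)$ is a
block of $(R\setminus\{u\},S\setminus\{v\})$. Running over all $u$ and $v$
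gives polynomially many candidates. A candidate made of disjoint subsets of
$R\cap S$ is a hinge unless some matching uses both an entry from $P$ to
$S\setminus Q$ and an entry from $Q$ to $S\setminus P$. This can be tested for
each pair of entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By the hypothesis and \eqref{eq:hingevars}, a hinge determinant involves only
the variables $t_j$. These have pairwise disjoint ends, so each hinge
determinant is a single $t_j$. Hence $f_{R,S}^\circ=g_{R,S}^\circ$ for every
block. By Theorem~\ref{thm:factor}(3), this polynomial is $\pm1$ for a trivial
block and is irreducible otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $f=gh$ be any nonzero minor of $M$. Each variable has degree at most two in
$f$, so a variable that occurs in $h$ has degree at most one in $g$. Let $\mu$
be a monomial that is not divisible by the square of a variable of $h$. Give
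weight $1$ to the variables of $h$ that divide $\mu$, weight $-1$ to the other
variables of $h$, and weight $0$ to all remaining variables. Let $\nu$ be a
monomial of $h$ of largest weight. We claim that
\begin{equation}\label{eq:coefficient}
[\mu\nu]f=[\mu]g\cdot[\nu]h.
\end{equation}
Suppose that $\mu'\nu'=\mu\nu$, where $\mu'$ occurs in $g$ and $\nu'$ occurs in
$h$. Then $\mu'$ and $\mu$ agree in the variables that do not occur in $h$, and
both are squarefree in the others. If $\mu'\ne\mu$, then $\mu'$ has strictly
smaller weight than $\mu$, so $\nu'$ has larger weight than $\nu$. This is
impossible, and the claim follows.

Take $f=F_{A,B}$, and let $\mu$ occur in $g$. By \eqref{eq:coefficient} and
Proposition~\ref{prop:positivity}, the integer $[\mu]g$ divides a power of two.
By Proposition~\ref{prop:specialize}, $g^\circ$ has the same coefficients as
$g$.

Now take $f=f_{R,S}$, $g=g_{R,S}$, and $h=h_1\cdots h_n$. The monomials of
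$h_i$ are squarefree and of equal total degree, so those of largest weight are
those that share the most variables with $\mu$. Order monomials first by weight
and then lexicographically. This order is compatible with multiplication, so
the leading term of $h$ is $\prod_i\varepsilon_i\nu_i$. Apply
\eqref{eq:coefficient} with $\nu=\nu_1\cdots\nu_n$, and then use
\eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Lemma~\ref{lem:principal} gives the first assertion and the inequality in (1).
At a point of $\Theta$, the kernel of $M_{R,R}$ consists of the real vectors
$(\alpha,\beta,\gamma)$, indexed by $R_1$, $R_2$, and $R_3$, that satisfy
\[
\Gamma^T\gamma=\Omega\alpha+E\beta,\qquad K\beta=E^T\alpha,\qquad
\Gamma\alpha=0.
\]
Here each matrix is restricted to the relevant rows and columns. Multiplying
the first equation by $\alpha^T$ gives
$\alpha^T\Omega\alpha+\beta^TK\beta=0$. So $\beta=0$, and $\alpha$ vanishes on
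$W$. The equations now say that $\alpha$ also vanishes on $R_2$, that
$\Gamma\alpha=0$, and that $\Gamma^T\gamma=0$. This is the stated description
of the zeros. Each zero is a local extremum of $g^\circ$, hence a singular
point of the irreducible hypersurface $g^\circ=0$. The singular locus has
codimension at least two in the parameter space.

In case (2), $g$ is a hinge determinant or the core of a block that is not
principal. So it has degree one at some vertex. It does not divide
$h=\det\Gamma\prod_is_i\prod_it_i$. Take the point given by
Lemma~\ref{lem:change} and pass to the coordinates in \eqref{eq:rescale}. This
rescaling keeps $K$ positive definite, so it gives a point of $\Theta$ where
$g^\circ=0$ and $\nabla g^\circ\ne0$. Near this point $g^\circ$ changes sign
and its zeros form a real hypersurface. Zariski density follows from
irreducibility.
\end{proof}

We close with three examples. They show a hinge, a factor of constant sign, and
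a limit of the theory. In all of them $s=t=1$.

\begin{ex}\label{ex:hinge}
Let $U=\{1,2,3\}$ and $W=\{4,5,6\}$, with edges
\[
1-2-3,\qquad 4\to2,\qquad 2\to5,\qquad 2\to6,\qquad 4\bi5,\qquad 4\bi6.
\]
For $A=\{1,5\}$ and $B=\{3,6\}$ there are three trek flows, and
\[
\det\Sigma_{A,B}=\frac{\kappa_{12}\,\kappa_{23}\,\lambda_{42}\,
(\lambda_{25}\omega_{46}+\lambda_{26}\omega_{45}
+\lambda_{25}\lambda_{26}\lambda_{42}\omega_{44})}{\det K}.
\]
The first flow uses the edge $4\to2$ only on the left, the second only on the
right, and the third on both sides. So neither occurrence of $\lambda_{42}$ in
$M$ is a block. The two occurrences lie in the same block, since otherwise some
flow would avoid both. The factor $\lambda_{42}$ comes from the hinge
$\{\{2^\ell\},\{4^r\}\}$ of this block. Thus the hypothesis of
Theorem~\ref{thm:blocks} cannot be dropped.
\end{ex}

\begin{ex}\label{ex:gaussoid}
Let $G$ be the directed acyclic graph with $U=\emptyset$ and edges $1\to3$,
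$2\to3$, $3\to4$, and $3\to5$. Then
\begin{align*}
\det\Sigma_{14,24}&=-\omega_{11}\omega_{22}\lambda_{13}\lambda_{23}
\lambda_{34}^2,\\
\det\Sigma_{145,245}&=-\omega_{11}\omega_{22}\lambda_{13}\lambda_{23}\,g,
\qquad g=\omega_{44}\lambda_{35}^2+\omega_{55}\lambda_{34}^2.
\end{align*}
The square in the first line comes from the block $(\{4^\ell\},\{3^r\})$ and
its transpose. The factor $g$ is the determinant of the principal block on
$\{4^\ell,5^\ell,3^r\}$. As Theorem~\ref{thm:signs} predicts, it vanishes on
$\Theta$ only where $\lambda_{34}=\lambda_{35}=0$. Within this model,
therefore,
\begin{equation}\label{eq:implication}
X_1\ind X_2\mid(X_4,X_5)\quad\Longrightarrow\quad X_1\ind X_2\mid X_4.
\end{equation}

Conjecture~5.1 of \cite{DHHM}, proved there for four vertices, asserts that the
gaussoid axioms yield every implication that holds when one conditional
independence is added to the model of a directed acyclic graph. Implication
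\eqref{eq:implication} is a counterexample. Indeed, the irreducible polynomial
$g$ does not divide $\det\Sigma_{14,24}$. Nor does it divide a principal minor
of $\Sigma$, because at $\Lambda=0$ those minors are nonzero and $g$ vanishes.
At a general complex point of $g=0$, the matrix $\Sigma$ thus has nonzero
principal minors and $\det\Sigma_{14,24}\ne0$.

For a complex symmetric matrix with nonzero principal minors, the statements
$i\ind j\mid C$ whose almost-principal minors vanish satisfy the gaussoid
axioms; see \cite[Corollary~1]{Matus} and \cite[Section~4]{Boege}. The gaussoid
of our matrix contains every such statement that holds throughout the model of
$G$, since these are polynomial identities in the parameters. It contains the
left side of \eqref{eq:implication} but not the right side.
\end{ex}

\begin{ex}
The results do not carry over to chain graphs with the
Lauritzen--Wermuth--Frydenberg interpretation \cite{Lauritzen} in their
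canonical parameters, which are not of the form \eqref{eq:sigma}. Take an
undirected triangle on $1,2,3$ and an edge $0\to3$. Given $X_0$, the vector
$(X_1,X_2,X_3)$ has concentration matrix $K$ and mean $\beta X_0K^{-1}e_3$, so
\[
\sigma_{12}=(K^{-1})_{12}+\omega_{00}\beta^2(K^{-1})_{13}(K^{-1})_{23}.
\]
In lowest terms the denominator is $(\det K)^2$. The part of the numerator that
is free of $\beta$ is $(\kappa_{12}\kappa_{33}+\kappa_{13}\kappa_{23})\det K$,
in which $\kappa_{12}^2\kappa_{13}\kappa_{23}\kappa_{33}$ has coefficient $-3$.
\end{ex}

\end{document}
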